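\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\e}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{hyp}[lem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Flag-transitive quadrangles and the defining characteristic]{Primitive flag-transitive generalized quadrangles and the defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Burness, Feng and Lu have shown that a finite thick generalized quadrangle is classical if it has a flag-transitive automorphism group that is primitive on points and on lines. The problem reduces to almost simple groups of Lie type, and their proof then runs through the maximal subgroups of these groups, with extensive machine computation.

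Let $(s,t)$ be the order of the quadrangle and let $p$ be the defining characteristic. We give a short uniform proof when $p$ does not divide $\gcd(s+t,st+1)$. This covers every case with a parabolic stabilizer, and every case with $s=t$ and $p$ odd. Our method does not settle the case where $p$ divides $\gcd(s+t,st+1)$, so we fall short of a new proof of the full theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A finite \emph{generalized quadrangle} (GQ) of order $(s,t)$ is a point-line geometry with $s+1$ points on each line and $t+1$ lines on each point, whose incidence graph has diameter $4$ and girth $8$. It is \emph{thick} if $s,t \geqslant 2$, and a \emph{flag} is an incident point-line pair. The \emph{classical} examples are the buildings of the groups ${\rm PSp}_4(q)$, ${\rm U}_4(q)$ and ${\rm U}_5(q)$, together with their duals.

Kantor \cite{Kantor} conjectured that, up to duality, only two other thick GQs are flag-transitive. They have orders $(3,5)$ and $(15,17)$, and neither has a group that is primitive on both points and lines. The conjecture is open, but its primitive case has recently been settled.

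\begin{theorem*}[Burness, Feng and Lu \cite{BFL}]
If a finite thick GQ admits a flag-transitive automorphism group $G$ that is primitive on points and on lines, then it is classical.
\end{theorem*}

Bamberg, Giudici, Morris, Royle and Spiga \cite[Theorems 1.1 and 1.2]{BGMRS} had shown that any such $G$ is almost simple, with socle $X$ of Lie type (here $A_6$ counts as ${\rm L}_2(9)$). The proof in \cite{BFL} takes the maximal subgroups of $G$ from Aschbacher's theorem and from the tables for the exceptional and low-dimensional groups. It eliminates the possible pairs of stabilizers by order estimates, fixed point counts and {\sc Magma} computations.

Here we study the problem at the defining prime instead. We regard ${\rm Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as ${\rm L}_2(9)$, ${\rm U}_3(3)$ and ${\rm L}_2(8)$. If $X$ still has two defining characteristics, then either may be used below.

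\begin{theorem}\label{t:main}
Let $\cQ$ be a finite thick GQ of order $(s,t)$ with a flag-transitive automorphism group $G$ that is primitive on points and on lines. Let $p$ be the defining characteristic of the socle $X$ of $G$. If $p$ does not divide $\gcd(s+t,st+1)$, then $\cQ$ is classical.
\end{theorem}

The arithmetic hypothesis can be checked from the stabilizers $X_\alpha$ and $X_\ell$ of a point and a line. We write $n_p$ for the $p$-part of $n$.

\begin{corollary}\label{c:main}
Let $\cQ$, $G$, $X$ and $p$ be as in the first two sentences of Theorem \ref{t:main}. Then $\cQ$ is classical in each of the following cases:
\begin{itemize}
\item[{\rm (i)}] $X_\alpha$ or $X_\ell$ is a parabolic subgroup.
\item[{\rm (ii)}] $p$ is odd and $|X_\alpha|_p=|X_\ell|_p$, as happens when $s=t$.
\item[{\rm (iii)}] $p$ is odd and neither of $X_\alpha$, $X_\ell$ contains a conjugate of a Sylow $p$-subgroup of the other.
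\end{itemize}
\end{corollary}

\begin{remk}\label{r:gap}
Theorem \ref{t:main} is weaker than the theorem of Burness, Feng and Lu. In the case we leave open, both stabilizers are non-parabolic and, up to duality,
\[
s \equiv 1 \pmod p, \qquad t \equiv -1 \pmod p.
\]
For $p=2$ this is the whole non-parabolic case. The only proof we know for these parameters is the one in \cite{BFL}.
\end{remk}

\begin{remk}\label{r:inputs}
We use no result from \cite{BFL}. Apart from \cite{BGMRS} and standard facts, we quote the theorem of Feng and Lu \cite[Theorem 1.1]{FL}: a finite thick GQ with a point-primitive and line-primitive group of socle ${\rm L}_2(q)$ is the classical GQ of order $(2,2)$. We also take two indices for the Tits group from the Atlas \cite{Atlas}. Outside these quotations, we need no list of maximal subgroups and no computer.
\end{remk}

The main new ingredient requires neither primitivity nor any assumption on the structure of $G$.

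\begin{theorem}\label{t:rad}
Let $G$ be a finite group acting flag-transitively on a finite thick GQ of order $(s,t)$. Let $p$ be a prime that divides the number of points and the number of lines, but does not divide $s+t$. Exactly one of $st+1$ and $(s+1)(t+1)$ is prime to $p$; call it $m$.
\begin{itemize}
\item[{\rm (i)}] If $g \in G$ has order $p$ and fixes no flag, then $m$ divides $|g^G|$.
\item[{\rm (ii)}] If $R$ is a Sylow $p$-subgroup of a flag stabilizer, then $R=O_p(N_G(R))$.
\end{itemize}
\end{theorem}

\begin{remk}\label{r:sharp}
The condition on $s+t$ cannot be dropped, and this is why our method stops where it does. The group ${\rm PSp}_4(3) \cong {\rm U}_4(2)$ is flag-transitive on a GQ of order $(4,2)$, with $45$ points and $27$ lines. For $p=3$ we have $|R|=3$. However, the nontrivial $3$-subgroups of this group with $R=O_3(N_G(R))$ have order $27$ or $81$.
\end{remk}

\begin{remk}\label{r:credit}
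The trace calculation behind Theorem \ref{t:rad}(i) refines that of Benson \cite{Benson}. The idea that such a calculation becomes exact at primes that separate the eigenvalues is known. Nelson and Swartz \cite{NS} use it for partial difference sets, building on work of Ott, and Ishida \cite{Ishida} uses it for strongly regular graphs. We know of no earlier statement of Theorem \ref{t:rad}(ii).

Lemma \ref{l:unip} is a weak form of work of Timmesfeld \cite{Tim}, and Proposition \ref{p:both} uses the multiplication in the $0$-Hecke algebra \cite{Norton}. Corollary \ref{c:main}(iii) is close in spirit to the Sylow method of \cite{BFL}. For classical groups, Corollary \ref{c:main}(i) is proved in \cite{BFL} assuming point-primitivity alone.
\end{remk}

The proof has three steps. In Section \ref{s:par} we assume that one stabilizer is parabolic. A rank calculation modulo $p$ shows that the other is parabolic too, and the Weyl group then identifies $\cQ$. In Section \ref{s:sylow} we prove Theorem \ref{t:rad}. Together with the Borel--Tits theorem, it shows that in the non-parabolic case a Sylow $p$-subgroup of $X$ is semiregular on flags. Section \ref{s:arith} excludes this by counting root elements, and Section \ref{s:proof} assembles the proof.

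\section{Preliminaries}\label{s:prel}

\subsection{Generalized quadrangles}

Let $\cQ$ be a finite thick GQ of order $(s,t)$ with point set $\cP$. By \cite[1.2.1 and 1.2.3]{PT}, the numbers of points and lines are
\[
v=(s+1)(st+1), \qquad b=(t+1)(st+1),
\]
and Higman's inequalities $s \leqslant t^2$ and $t \leqslant s^2$ hold. There are $(s+1)(t+1)(st+1)$ flags.

If a point $\alpha$ is not on a line $\ell$, then a unique point of $\ell$ is collinear with $\alpha$. So a group that fixes $\alpha$ and $\ell$ also fixes this point and the line joining it to $\alpha$. We will often use the identity
\begin{equation}\label{e:diff}
(s+1)(t+1)-(st+1)=s+t.
\end{equation}

\begin{lem}\label{l:ineq}
We have $(s+1)(t+1)<2(st+1)$ and $s+t \leqslant (st)^{2/3}+(st)^{1/3}$.
\end{lem}

\begin{proof}
The first inequality says that $(s-1)(t-1)>0$. Set $x=(st)^{1/3}$. Higman's inequalities give $x \leqslant s \leqslant x^2$, so $(s-x)(s-x^2) \leqslant 0$. Dividing by $s$ gives the second.
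\end{proof}

Let $\bA$ be the $\cP \times \cP$ matrix whose $(\alpha,\beta)$ entry is the number of lines through both $\alpha$ and $\beta$. Let $\bJ$ be the all-ones matrix.

\begin{lem}\label{l:idem}
The matrices
\[
E_1=\frac{1}{s+t}\left(\bA-\frac{1}{s+1}\bJ\right), \qquad
E_2=\frac{1}{s+t}\left(\bA-\frac{t+1}{st+1}\bJ\right)
\]
are idempotents that commute with every automorphism of $\cQ$. The rank of $E_2$ is
\[
\rho=\frac{st(s+1)(t+1)}{s+t}.
\]
\end{lem}

\begin{proof}
For equal, collinear and non-collinear points, the entries of $\bA^2$ are $(t+1)(s+t+1)$, $s+2t+1$ and $t+1$, respectively. Hence
\[
\bA^2=(s+t)\bA+(t+1)\bJ.
\]
On vectors with coordinate sum $0$, both $E_i$ therefore act as the idempotent $\bA/(s+t)$. The all-ones vector has $\bA$-eigenvalue $(s+1)(t+1)$, so $E_1$ fixes it and $E_2$ kills it. The rank of $E_2$ is its trace, which is $\rho$.
\end{proof}

\subsection{Groups of Lie type}

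Let $X \ne {}^2F_4(2)'$ be a finite simple group of Lie type in characteristic $p$. Fix a Sylow $p$-subgroup $U$ and the Borel subgroup $B=N_X(U)$. Let $W$ be the Weyl group of the $BN$-pair, with simple reflections $\Delta$, length function $l$ and longest element $w_0$. For $I \subseteq \Delta$, let $P_I=BW_IB$.

The \emph{unipotent radical} of a parabolic subgroup $P$ is $O_p(P)$. It is nontrivial if $P \ne X$, and it grows as $P$ shrinks. We quote two facts.

\begin{itemize}
\item[(a)] (Borel--Tits; see \cite[Section 3.1]{GLS}.) If $1 \ne D=O_p(N_X(D))$, then $N_X(D)$ is a proper parabolic subgroup.
\item[(b)] (See \cite[Section 2.8]{Carter}.) If $P$ and $P'$ are parabolic, then $(P \cap P')O_p(P)$ is parabolic, with unipotent radical $(P \cap O_p(P'))O_p(P)$.
\end{itemize}

In the next two lemmas, $G$ is almost simple with socle $X$.

\begin{lem}\label{l:unip}
Let $M$ be a maximal subgroup of $G$ not containing $X$. If $H=M \cap X$ contains the unipotent radical of a proper parabolic subgroup, then $H$ is parabolic.
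\end{lem}

\begin{proof}
Choose a parabolic subgroup $P<X$ minimal subject to $O_p(P) \leqslant H$, and let $h \in H$. By (b), the unipotent radical of $(P \cap P^h)O_p(P)$ lies in $H$. Minimality gives $P=(P \cap P^h)O_p(P)$, so $P$ normalizes $\langle O_p(P),O_p(P)^h\rangle$.

It follows that $P$ and $H$ both normalize $K=\langle O_p(P)^h : h \in H\rangle$. Since $1<K \leqslant H<X$, the group $P_1=N_X(K)$ is a proper parabolic subgroup. Now $O_p(P_1) \leqslant O_p(P) \leqslant H \leqslant P_1$, so $O_p(H) \ne 1$. As $M$ is maximal, $M=N_G(O_p(H))$. Thus $H=N_X(O_p(H))$, and (a) applies.
\end{proof}

\begin{lem}\label{l:meet}
If $R=O_p(N_G(R))$, then $R \cap X$ is trivial or is the unipotent radical of a proper parabolic subgroup.
\end{lem}

\begin{proof}
Set $D=R \cap X$ and $V=O_p(N_X(D))$. Then $N_G(R)$ normalizes $V$, so $N_V(R)$ is a normal $p$-subgroup of $N_G(R)$ and lies in $R$. Hence $R$ is self-normalizing in the $p$-group $VR$, which forces $V \leqslant R$. So $V=D$, and (a) applies.
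\end{proof}

We now fix the standing assumptions.

\begin{hyp}\label{hyp}
$\cQ$ is a finite thick GQ of order $(s,t)$. The group $G \leqslant {\rm Aut}(\cQ)$ is flag-transitive and primitive on points and on lines. Its socle $X \ne {}^2F_4(2)'$ is simple of Lie type in characteristic $p$.
\end{hyp}

Under this hypothesis $X$ is transitive on points and on lines, and Lemma \ref{l:unip} applies to $G_\alpha$ and $G_\ell$. Since $U=O_p(B)$, we see that $X_\alpha$ is parabolic if and only if $p \nmid v$. Likewise, $X_\ell$ is parabolic if and only if $p \nmid b$.

\section{Parabolic subgroups}\label{s:par}

We assume Hypothesis \ref{hyp} throughout this section.

\begin{prop}\label{p:both}
If $X_\alpha$ is parabolic, then so is $X_\ell$.
\end{prop}

\begin{proof}
Suppose not. Then $p \nmid v$ and $p \mid b$. So $p$ divides $t+1$, but it divides neither $st+1$ nor, by \eqref{e:diff}, $s+t$. The idempotent $E_2$ is therefore $p$-integral, and $\bA \equiv (s+t)E_2 \pmod p$. Hence every positive power of $\bA$ has rank $\rho$ over $\mathbb{F}_p$. We will compute this rank in a second way. From now on, all matrices are over $\mathbb{F}_p$.

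Choose $\alpha$ with $X_\alpha=P_I$. Call the cosets $Bx$ \emph{chambers}, and attach to $Bx$ the point $\alpha^x$. Let $M$ be the chamber-by-point $0$--$1$ matrix of this map. Since $[P_I:B] \equiv 1 \pmod p$, the matrix $M^{\rm T}M$ is the identity. So every positive power of $C=M\bA M^{\rm T}$ also has rank $\rho$.

For $w \in W$, let $T_w$ be the $0$--$1$ matrix whose $(Bx,By)$ entry is $1$ when $xy^{-1} \in BwB$. The diagonal entries of $\bA$ are $t+1=0$, so
\[
C=\sum_{w \in \Omega}T_w, \qquad
\Omega=\{w \in W : \alpha^w \text{ is collinear with, and distinct from, } \alpha\}.
\]
Suppose some $w \in \Omega$ lies in $W_J$ with $J \ne \Delta$. Then $O_p(P_J)$ fixes $\alpha$ and $\alpha^w$, and hence the line joining them. By Lemma \ref{l:unip}, $X_\ell$ is parabolic, contrary to our assumption. So each reduced word for an element of $\Omega$ involves every simple reflection.

For $r \in \Delta$, the Iwahori relations reduce modulo $p$ to
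\[
T_uT_r=\begin{cases} T_{ur} & \text{if } l(ur)>l(u),\\ -T_u & \text{otherwise.}\end{cases}
\]
Thus for $w \in \Omega$ we have $T_uT_w=\pm T_{u'}$, where $l(u')>l(u)$ unless $u=u'=w_0$. It follows that $C^{l(w_0)}$ is a scalar multiple of $T_{w_0}$. The scalar is nonzero because $\rho>0$, so $T_{w_0}$ has rank $\rho$.

Every vector $x$ in the row space of $T_{w_0}$ satisfies $xT_r=-x$ for all $r \in \Delta$. Conversely, any such $x$ satisfies $xT_{w_0}=\pm x$. So the row space consists of the functions on chambers that sum to zero on every panel. This is the top reduced homology of the building of $X$, which has dimension $|U|$ by the Solomon--Tits theorem \cite[Theorem 4.73]{AB}. Therefore
\[
st(s+1)(t+1)=(s+t)|U|.
\]
Now $t(s+1)$ is prime to $p$, so it divides $s+t$. This is impossible, since $t(s+1)>s+t$.
\end{proof}

\begin{prop}\label{p:classical}
If $X_\alpha$ and $X_\ell$ are both parabolic, then $\cQ$ is classical.
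\end{prop}

\begin{proof}
The number of flags is prime to $p$, so $U$ fixes a flag $(\alpha,\ell)$, and then $X_\alpha=P_I$ and $X_\ell=P_J$ for some $I,J \subseteq \Delta$. Since $U$ lies in just one conjugate of each of these self-normalizing subgroups, it fixes no other point or line. So $N_G(U)$ fixes the flag. As $G=XN_G(U)$, it follows that $X$ is flag-transitive.

Set $K=I \cap J$. The incidence graph $\Gamma$ of $\cQ$ has vertices $P_Ix$ and $P_Jx$, and edges $P_Kx$. Let $\Gamma_0$ be the graph with vertices $W_Iw$ and $W_Jw$, and edges $W_Kw$. This is a subgraph of $\Gamma$, so it has no cycle of length less than $8$. The Bruhat decomposition also maps $\Gamma$ onto $\Gamma_0$, by sending the cosets of $x \in BwB$ to those of $w$. So $\Gamma_0$ has diameter at most $4$.

Since $\Gamma_0$ is connected, $I \cup J=\Delta$. Since $s,t>0$, neither of $I,J$ contains the other. Let $r_1 \in I \setminus J$ and $r_2 \in J \setminus I$, and let $n$ be the order of $r_1r_2$. The dihedral group $\langle r_1,r_2\rangle$ traces a cycle of length $2n$ in $\Gamma_0$, so $n \geqslant 4$. The Coxeter diagram of $W$ has at most one edge with such a label. Hence $I=\Delta \setminus \{r_2\}$ and $J=\Delta \setminus \{r_1\}$, and $W$ is dihedral or of type $B_k$ or $F_4$.

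Set $x=[W_I:W_K]$ and $y=[W_J:W_K]$. Each vertex $W_Iw$ is at distance $1$ or $3$ from the vertex $W_J$, so
\[
[W:W_I] \leqslant y+y(x-1)(y-1).
\]
If $W$ is dihedral of order $2n$, this reads $n \leqslant 4$. For $F_4$ it reads $96 \leqslant 15$. For $B_k$, we may assume by duality that $W_I$ is the symmetric group $S_k$. Then $(x,y)=(k,2)$ and the inequality reads $2^k \leqslant 2k$.

So $W$ is dihedral of order $8$, and $\Gamma$ is the building of $X$. The simple groups with this Weyl group are ${\rm PSp}_4(q)$, ${\rm U}_4(q)$ and ${\rm U}_5(q)$.
\end{proof}

\section{Non-parabolic subgroups: Sylow reduction}\label{s:sylow}

Call a prime $p$ \emph{admissible} for $(s,t)$ if it divides $v$ and $b$ but not $s+t$. This depends only on the residues of $s$ and $t$ modulo $p$. By \eqref{e:diff}, an admissible prime is of exactly one of two types:
\begin{itemize}
\item[(I)] $p$ divides $st+1$ but not $(s+1)(t+1)$.
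\item[(II)] $p$ divides $s+1$ and $t+1$ but not $st+1$.
\end{itemize}
In both cases $p$ is odd, and neither $s$ nor $t$ is congruent to $0$ or $1$ modulo $p$.

Write $\{m,m^*\}=\{st+1,(s+1)(t+1)\}$, where $p \nmid m$ and $p \mid m^*$. The number of flags is $mm^*$. By \eqref{e:diff} and Lemma \ref{l:ineq},
\begin{equation}\label{e:mm}
|m-m^*|=s+t, \qquad m^*<2m.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:rad}]
(i) In type (I), $g$ fixes no point, because it would then fix one of the $t+1$ lines on that point. In type (II), $g$ cannot fix both a point and a line, because it would then fix a flag. So by duality we may assume in both cases that $g$ fixes no point.

Let $\mathbb{Z}_{(p)}$ be the localization of $\mathbb{Z}$ at $p$. Set $E=E_1$ in type (I) and $E=E_2$ in type (II), so that $E$ has entries in $\mathbb{Z}_{(p)}$. The permutation module $\mathbb{Z}_{(p)}\cP$ is free over the local ring $\mathbb{Z}_{(p)}\langle g\rangle$. The image of $E$ is a direct summand, so it is also free. Hence ${\rm tr}(Eg)=0$.

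Let $f$ be the number of points $\alpha$ that are collinear with $\alpha^g$. Then ${\rm tr}(\bA g)=f$ and ${\rm tr}(\bJ g)=v$. The equation ${\rm tr}(Eg)=0$ gives $f=st+1$ in type (I) and $f=(s+1)(t+1)$ in type (II). In other words, $f=m^*$.

For a flag $(\alpha,\ell)$, let $k$ be the number of $h \in g^G$ such that $\alpha^h$ lies on $\ell$. By flag-transitivity, $k$ does not depend on the flag. Counting triples $(\alpha,\ell,h)$ in two ways gives $|g^G|f=kmm^*$. Thus $|g^G|=km$.

(ii) Let $N=N_G(R)$, and let $\cQ'$ be the geometry of points and lines fixed by $R$. Since $R$ is a Sylow subgroup of a flag stabilizer, Sylow's theorem shows that $N$ is transitive on the flags of $\cQ'$. As $R$ fixes a point and a line, every element of $\cQ'$ lies in such a flag. So there are constants $s',t'$ such that each line of $\cQ'$ has $s'+1$ points and each point is on $t'+1$ lines.

We have $s' \equiv s$ and $t' \equiv t \pmod p$, so $s',t' \geqslant 2$. Hence $\cQ'$ is a thick GQ, and $p$ is admissible for $(s',t')$. Let $m_1$ and $m_1^*$ be the analogues of $m$ and $m^*$ for $\cQ'$.

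Suppose $V=O_p(N)$ is larger than $R$. The stabilizer in $V$ of any flag of $\cQ'$ is a $p$-group containing $R$, so it equals $R$. Thus $V/R$ is semiregular on the flags of $\cQ'$. Let $Z$ be the subgroup generated by the central elements of order $p$ in $V/R$. It is a nontrivial elementary abelian normal subgroup of $N/R$.

By semiregularity, $|Z|$ divides $m_1^*$. By part (i), applied to $N/R$ acting on $\cQ'$, we see that $m_1$ divides $|Z|-1$. Since $m_1^*<2m_1$, these two conditions force $|Z|=m_1+1=m_1^*$. Then $s'+t'=1$ by \eqref{e:mm}, a contradiction.
\end{proof}

\begin{prop}\label{p:semi}
Assume Hypothesis \ref{hyp}. If $p$ is admissible, then $U$ is semiregular on flags.
\end{prop}

\begin{proof}
Let $R$ be a Sylow $p$-subgroup of the stabilizer in $G$ of a flag $(\alpha,\ell)$. By Theorem \ref{t:rad}(ii) and Lemma \ref{l:meet}, $R \cap X$ is trivial or is a unipotent radical. In the latter case $X_\alpha$ is parabolic by Lemma \ref{l:unip}, which is impossible since $p \mid v$. So $R \cap X=1$, and the flag stabilizers in $X$ have order prime to $p$.
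\end{proof}

\section{Non-parabolic subgroups: Arithmetic reduction}\label{s:arith}

Assume Hypothesis \ref{hyp}, with $p$ admissible. Then $p$ is odd. Let $X$ be defined over $\mathbb{F}_q$, and set $u=|U|$ and $\sigma=s+t$.

Let $\mathcal{C}$ be the set of long root elements of $X$, with two conventions. For ${}^2G_2(q)$ we take the nontrivial central elements of the Sylow $3$-subgroups. For $G_2(q)$ with $p=3$ we include the short root elements. Then $\mathcal{C}$ is an ${\rm Aut}(X)$-invariant set of elements of order $p$.

The size $c$ of $\mathcal{C}$ is $q-1$ times the number of root subgroups involved, and its standard values are listed in Table \ref{tab}. There $\e=\pm1$, with ${\rm L}_n^+={\rm L}_n$ and ${\rm L}_n^-={\rm U}_n$. We set $\delta=2$ for $G_2(q)$ with $p=3$, and $\delta=1$ otherwise.

\begin{table}[h]
\[
\begin{array}{llll}\hline
X & \log_q u & c & e\\ \hline
{\rm L}_n^\e(q) & n(n-1)/2 & (q^n-\e^n)(q^{n-1}-\e^{n-1})/(q-\e) & 2n-2\\
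{\rm PSp}_n(q) & n^2/4 & q^n-1 & n\\
\Omega_n(q),\ n \geqslant 7 \text{ odd} & (n-1)^2/4 & (q^{n-1}-1)(q^{n-3}-1)/(q^2-1) & 2n-6\\
{\rm P\Omega}_n^\e(q),\ n \geqslant 8 & n(n-2)/4 & (q^{n/2}-\e)(q^{n/2-2}+\e)(q^{n-2}-1)/(q^2-1) & 2n-6\\
{}^2G_2(q) & 3 & (q-1)(q^3+1) & \\
G_2(q) & 6 & \delta(q^6-1) & \\
{}^3D_4(q) & 12 & (q^2-1)(q^8+q^4+1) & 10\\
F_4(q) & 24 & (q^4+1)(q^{12}-1) & 16\\
E_6^\e(q) & 36 & (q^3+\e)(q^4+1)(q^6+1)(q^9-\e) & 22\\
E_7(q) & 63 & (q^8+q^4+1)(q^{12}+q^6+1)(q^{14}-1) & 34\\
E_8(q) & 120 & (q^6+1)(q^{10}+1)(q^{12}+1)(q^{30}-1) & 58\\ \hline
\end{array}
\]
\caption{Root elements for odd $q$; where $e$ is given, $c<\frac32q^e$}
\label{tab}
\end{table}

\begin{prop}\label{p:arith}
Under these assumptions, $X \cong {\rm L}_2(q)$.
\end{prop}

\begin{proof}
By Proposition \ref{p:semi}, $u$ divides $m^*$ and no element of $\mathcal{C}$ fixes a flag. By Theorem \ref{t:rad}(i), $m$ divides $c$. Write $c=km$ and $m^*=wu$, and set $j=kw$. Note that $p \nmid k$, since $p \nmid c$. From \eqref{e:mm} we get
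\begin{equation}\label{e:key}
k\sigma=|c-ju|, \qquad m>u/2.
\end{equation}
Both $m$ and $m^*$ exceed $st$, so Lemma \ref{l:ineq} gives
\begin{equation}\label{e:hig}
\sigma<x^{2/3}+x^{1/3} \quad \text{for } x \in \{m,m^*\}.
\end{equation}

If $e<\log_q u$ in Table \ref{tab}, then $c<u/2<m$, which is absurd. Apart from ${\rm L}_2(q)$, this leaves three cases.

\medskip
\noindent \emph{Case 1.} $X={\rm PSp}_4(q)$ or $G_2(q)$.

\smallskip
Here $c=\delta(u-1)$ and $u \geqslant 81$. By \eqref{e:key} we have $k<2\delta$, and $k \ne 3$ when $\delta=2$. So $m=u-1$ or $2u-2$. Since $u$ divides $m^*$ and $\sigma=|m-m^*| \geqslant 4$, we get $\sigma \geqslant u-2$. This contradicts \eqref{e:hig}.

\medskip
\noindent \emph{Case 2.} $X={\rm L}_4^\e(q)$.

\smallskip
Here $u=q^6$ and $c=(q^4-1)(q^2+\e q+1)$, so
\[
2q^4<|c-u|<u/2.
\]
Then \eqref{e:key} gives $k\sigma>2q^4$ and $k \leqslant 2$. On the other hand, \eqref{e:hig} gives
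\[
k\sigma<(kc^2)^{1/3}+(k^2c)^{1/3}<(9/2)^{1/3}q^4+6^{1/3}q^2<2q^4.
\]

\medskip
\noindent \emph{Case 3.} $X={\rm L}_3^\e(q)$ or ${}^2G_2(q)$.

\smallskip
Here $u=q^3$ and $c=(q+\e)(q^3-\e)$, where we take $\e=-1$ for ${}^2G_2(q)$.

First let $q=3$. If $3$ divides $st+1$, then it divides $s+t$, so $p$ has type (II). Thus $m=st+1$ is congruent to $2$ modulo $3$, exceeds $13$, and divides $104$ or $56$. Hence $st \in \{13,25,55,103\}$, so $(s,t)=(5,5)$ or $(5,11)$ up to duality. In neither case does $27$ divide $(s+1)(t+1)$.

Now let $q \geqslant 5$ and write $j=q+\e+i$. By \eqref{e:key} and \eqref{e:hig},
\begin{equation}\label{e:last}
k\sigma=|iq^3+\e(q+\e)|<j\left(w^{-1/3}q^2+w^{-2/3}q\right) \leqslant j(q^2+q).
\end{equation}
We consider the possible values of $i$.

If $i=0$, then $\sigma \leqslant q+1$. This gives $q^3 \leqslant (s+1)(t+1) \leqslant (q+3)^2/4$, which is false.

If $|i| \geqslant 2$, then \eqref{e:last} gives
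\[
|i|(q^3-q^2-q)<(q+1)(q^2+q+1),
\]
which is false for $q \geqslant 5$.

If $i=-\e$, then $j=q$, so $k=1$ and $w=q$. Now \eqref{e:last} gives $q^3-q-1<q^{8/3}+q^{4/3}$, which is again false for $q \geqslant 5$.

Finally, let $i=\e$. Then $j=q+2\e$ and $k\sigma=q^3+q+\e$, so \eqref{e:last} forces $\e=1$. Since $k$ divides both $q+2$ and $c$, it divides $9$. Also $w$ is odd, as it divides $q+2$.

If $w=1$, then $q=7$ and $(m,m^*)=(304,343)$. So $st=303$ and $s+t=39$, which has no solution in integers. If $w \geqslant 3$, then \eqref{e:last} gives
\[
q^3+q+1<(q+2)(0.7q^2+0.5q),
\]
so $q=5$. Then $k=1$ and $(m,m^*)=(744,875)$, so $st=743$. This is prime, which contradicts thickness.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
First suppose $X={}^2F_4(2)'$, so that $p=2$. Then $s$ and $t$ are not both odd, and by duality we may assume that $s$ is even. So $v$ is odd, and $v=1755$ or $2925$ by \cite{Atlas}. Since $s$ divides $v-1$ and $s^2<v$, we have $s \in \{2,4,34\}$, with $s=34$ only if $v=2925$. But $s \leqslant 4$ gives $v \leqslant (s+1)(s^3+1) \leqslant 325$, and $35$ does not divide $2925$. So this case does not occur, and Hypothesis \ref{hyp} holds.

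If $X_\alpha$ or $X_\ell$ is parabolic, then $\cQ$ is classical by Propositions \ref{p:both} and \ref{p:classical} and duality.

Otherwise $p$ divides both $v$ and $b$, so it divides $st+1$ or $(s+1)(t+1)$. If $p$ also divided $s+t$, then \eqref{e:diff} would show that it divides $st+1$, contrary to the hypothesis. So $p$ is admissible, and $X \cong {\rm L}_2(q)$ by Proposition \ref{p:arith}. The theorem of Feng and Lu quoted in Remark \ref{r:inputs} now shows that $\cQ$ is classical.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
By Theorem \ref{t:main}, it suffices to show that (i)--(iii) all fail when $p$ divides both $s+t$ and $st+1$. In that case $p$ divides $v$ and $b$, so neither stabilizer is parabolic.

Moreover $t \equiv -s$ and $s^2 \equiv 1 \pmod p$. By duality we may assume that $s \equiv 1$ and $t \equiv -1 \pmod p$. If $p$ is odd, then $p \nmid s+1$, so
\[
|X_\alpha|_p/|X_\ell|_p=b_p/v_p=(t+1)_p>1.
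\]
Also, a Sylow $p$-subgroup of $X_\ell$ fixes one of the $s+1$ points of $\ell$, so it is conjugate to a subgroup of $X_\alpha$. Thus (ii) and (iii) fail.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} P. Abramenko and K.S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Math. 248, Springer, 2008.

\bibitem{BGMRS} J. Bamberg, M. Giudici, J. Morris, G.F. Royle and P. Spiga, \emph{Generalised quadrangles with a group of automorphisms acting primitively on points and lines}, J. Combin. Theory Ser. A \textbf{119} (2012), 1479--1499.

\bibitem{Benson} C.T. Benson, \emph{On the structure of generalized quadrangles}, J. Algebra \textbf{15} (1970), 443--454.

\bibitem{BFL} T.C. Burness, T. Feng and J. Lu, \emph{Primitive flag-transitive generalized quadrangles}, arXiv:2610.38819.

\bibitem{Carter} R.W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

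\bibitem{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{FL} T. Feng and J. Lu, \emph{On finite generalized quadrangles with ${\rm PSL}(2,q)$ as an automorphism group}, Des. Codes Cryptogr. \textbf{91} (2023); arXiv:2206.06626.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{Ishida} Y. Ishida, \emph{No involutions in the missing Moore graph}, arXiv:2606.29183.

\bibitem{Kantor} W.M. Kantor, \emph{Automorphism groups of some generalized quadrangles}, in Advances in Finite Geometries and Designs, Oxford University Press, 1991, 251--256.

\bibitem{NS} S.R. Nelson and E. Swartz, \emph{Character theoretic techniques for nonabelian partial difference sets}, arXiv:2507.23039.

\bibitem{Norton} P.N. Norton, \emph{$0$-Hecke algebras}, J. Austral. Math. Soc. Ser. A \textbf{27} (1979), 337--357.

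\bibitem{PT} S.E. Payne and J.A. Thas, \emph{Finite Generalized Quadrangles}, 2nd ed., European Math. Soc., 2009.

\bibitem{Tim} F.G. Timmesfeld, \emph{Subgroups of Lie type groups containing a unipotent radical}, J. Algebra \textbf{323} (2010).

\end{thebibliography}

\end{document}
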